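\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\MPC}{MPC}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\seed}{seed}
\DeclareMathOperator{\cost}{cost}
\newcommand{\nb}{\bar n}

\title{Parallel Graph Connectivity in\\ Square Root of Diameter Rounds and Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a graph with $n$ vertices, $m$ edges and diameter $D$ in the MPC model with strongly sublinear local memory. With polynomially more total space than the input, its components can be found in $O(\log D)$ rounds. With linear total space, the best published bound is $O(\log D+\log\log_{m/n}n)$, and the only bound that does not involve $n$ is the $O(D)$ of breadth-first search.

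We give a fully scalable randomized algorithm that uses \textbf{linear total space and $O(\sqrt D)$ rounds} with high probability, however large $n$ is. The same number of rounds suffices for a rooted spanning forest. Whether $O(\log D)$ rounds are possible in linear space remains open.

Earlier algorithms let the space budget of a vertex climb through $\log\log n$ levels. We add a step in which a cluster follows short random walks from its members and jumps to the highest level that they find. Almost every vertex then climbs only $O(\sqrt D)$ times. The exceptions can be recognized, and they are so few that they can afford to explore their neighborhoods directly.
\end{abstract}

\section{Introduction}

The Massively Parallel Computation (MPC) model \cite{ksv10,gsz11,bks13} describes systems such as MapReduce and Spark. The input is spread over machines that are each much smaller than it, and the cost of an algorithm is its number of communication rounds. The most demanding version asks for \emph{fully scalable} algorithms, whose local memory is an arbitrarily small power of the input size, with \emph{linear total space}.

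For graph connectivity, Andoni, Song, Stein, Wang and Zhong \cite{asswz18} showed that the classical $O(\log n)$ bound can be beaten when the diameter $D$ is small. With linear total space their algorithm takes $O(\log D\cdot\log\log_{m/n}n)$ rounds. Behnezhad, Dhulipala, Esfandiari, \L\k{a}cki and Mirrokni \cite{bdelm19} reduced this to $O(\log D+\log\log_{m/n}n)$. That bound was then obtained on a PRAM \cite{ltz20}, and deterministically in MPC \cite{cc22,fgg22}. Under the one-cycle versus two-cycles conjecture, $\Omega(\log D)$ rounds are necessary \cite{bdelm19,cc22}.

All these upper bounds grow with $n$ on sparse graphs. The reason is that the algorithms must free space by contraction before they can use it, and the free space per vertex takes $\log\log n$ steps to become polynomial. Balliu, Latypov, Maus, Olivetti and Uitto \cite{blmou23} highlight the question of whether the dependence on $n$ can be removed. They obtain $O(\log D)$ rounds, deterministically, for forests. For general graphs, the only bound free of $n$ that we know of is the $O(D)$ obtained by flooding the smallest identifier.

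We show that \textbf{$O(\sqrt D)$ rounds and linear total space suffice for every graph}.

\subsection{The MPC model}

We use the parameterization of \cite{asswz18}.

\begin{definition}[$(\gamma,\delta)$-$\MPC$ model]
An input of $N$ words is distributed over machines with $s=\Theta(N^\delta)$ words of memory each and $O(N^{1+\gamma})$ words in total. A word has $\Theta(\log N)$ bits. In one round, each machine computes locally and then sends and receives at most $s$ words. The parallel time is the number of rounds.
\end{definition}

Our results hold for $\gamma=0$, and therefore for every $\gamma\ge0$.

\subsection{Our Results}

The input graph $G$ has $n$ vertices and $m\ge1$ edges, $N=n+m$, and $D$ is the largest diameter of a component. The base $m/n$ of a logarithm is read as $\max(2,m/n)$. \emph{With high probability} means with probability at least $1-N^{-c}$, for any constant $c$ fixed in advance.

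\medskip\noindent\textbf{Connectivity:} The task is to color the vertices so that two vertices get the same color exactly when they lie in the same component.

\begin{theorem}[Connectivity, proved in Section~\ref{sec:final}]\label{thm:main}
For every constant $\delta\in(0,1)$ there is a randomized $(0,\delta)$-$\MPC$ algorithm that outputs the connected components of $G$. With high probability its parallel time is
\[
O\Big(\min\big(\sqrt D,\ \log D+\log\log_{m/n}n\big)\Big).
\]
The output is always correct, and the algorithm does not need to know $D$.
\end{theorem}

The new part is the bound $O(\sqrt D)$. The other term comes from running the algorithm of \cite{cc22} alongside ours.

\begin{remark}
On sparse graphs the earlier bounds combine to $O(\min(D,\log D+\log\log n))$. Theorem~\ref{thm:main} is asymptotically faster when $D$ is unbounded and $D=o((\log\log n)^2)$, and it matches them otherwise. It does not reach the conditional lower bound $\Omega(\log D)$ in that range; see Section~\ref{sec:discussion}.
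\end{remark}

\noindent\textbf{Spanning forest:} The task is to give every vertex, except one root per component, a neighbor as its parent, so that the parent pointers form a spanning forest.

\begin{theorem}[Spanning forest, proved in Section~\ref{sec:final}]\label{thm:forest}
For every constant $\delta\in(0,1)$ there is a randomized $(0,\delta)$-$\MPC$ algorithm that outputs a rooted spanning forest of $G$. With probability at least $0.98$ its parallel time is $O(\sqrt D)$.
\end{theorem}

For comparison, the spanning forest algorithm of \cite{asswz18} takes $O(\log D\cdot\log\log_{m/n}n)$ rounds in linear space.

\subsection{Our Techniques}

\paragraph{Graph Connectivity:}
Let $h\approx\sqrt D$. In $O(h)$ rounds we add a small set of edges that roughly halves the diameter. Repeating this costs a geometric sum. As in \cite{blmou23}, we guess $D$ and first shrink the number of vertices by a factor polynomial in $D$. A vertex then has $h^{O(1)}$ words, but an edge still has only $O(1)$.

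We start from the levels and budgets of \cite{bdelm19}, which refine the leader contraction of \cite{asswz18}. Each vertex carries a label. Each label has a budget, and labels with large budgets are rare. A label is \emph{busy} if it is adjacent to a label of larger budget or to many labels of the same budget. The members of a busy label can raise their budget from $b$ to $b^{1+\Omega(1)}$. A short path with no busy label can be shortcut at once. The difficulty is that a vertex may be busy $\log\log n$ times.

We prevent this with two tools, both obtained by flooding random priorities for $O(h)$ rounds, in the manner of Flajolet and Martin \cite{fm85} and Cohen \cite{c97}. The first gives each vertex $x$ a \emph{seed}, a label whose budget is polynomial in the size of the ball of radius $2h$ around $x$. The second is a random walk whose steps go to a random vertex within distance $h$. Random walks were used for MPC connectivity in \cite{asw19}, and stitching precomputed short pieces to save a square root is familiar from \cite{dnpt13}. Our walks do not need to mix.

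Suppose the budget of $v$ is large compared with the growth of the graph up to distance $ih$ from $v$. Then a walk from $v$ has a noticeable chance, relative to that budget, of hitting the vertex within distance $ih$ that has the largest ball. If the label of $v$ has many members like $v$, one of them succeeds, and the whole label adopts the seed that was found. After $O(1)$ more busy iterations the budget covers distance $(i+1)h$. So $v$ is busy only $O(D/h)$ times.

This fails for members that are unlike the rest of their label. We show that there are few of these per label. They reveal themselves by being busy too often, and there is enough space for each of them to list its own neighborhood.

The walks need $\Theta(h^2)$ independent floods, and an edge cannot carry that many identifiers. But a priority has only $O(\log\log N)$ bits, and we need only $h\le(\log\log N)^2$. So all the priorities fit in one word, and identifiers are handled at the vertices.

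\paragraph{Spanning Forest:}
Every added edge stands for a walk of constantly many older edges. We undo the edges in reverse order while maintaining distance estimates, following the peeling procedure of Elkin and Matar \cite{em21}.

\subsection{Roadmap}

Section~\ref{sec:simple} outlines the algorithm. Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:conn} and~\ref{sec:forest} give the batch algorithms for connectivity and spanning forest, and Section~\ref{sec:mpc} implements them in the MPC model. Section~\ref{sec:discussion} discusses the remaining gap.

\section{A Simplified Batch Algorithm for Connectivity}\label{sec:simple}

The following procedure is the core of the algorithm. Its constants are fixed in Section~\ref{sec:conn}.

\medskip\noindent\fbox{\begin{minipage}{0.97\linewidth}
Diameter Halving:
\begin{itemize}
\item \textbf{Input:} A graph of diameter at most $h^2$.
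\item \textbf{Output:} New edges that bring every pair at distance at most $6$ to distance at most $3$.
\item \textbf{Initialization:} Compute the seeds and the walks. Label each vertex with its seed.
\item \textbf{Repeat $\Theta(h)$ times:}
\begin{itemize}
\item Shortcut all short paths on which no label is busy.
\item Raise the budgets of a sparse set of labels.
\item Replace each label by the best one seen at a neighbor or along a walk of a member.
\end{itemize}
\item \textbf{Cleanup:} Join each vertex that was busy too often to all vertices within distance $6$.
\end{itemize}
\end{minipage}}

\medskip
A path with six edges either contains a vertex treated in the cleanup, or has an iteration in which none of its labels is busy. So correctness is immediate. The work lies in showing that the cleanup fits in linear space.

\appendix

\section{Notations}\label{sec:notation}

We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$. The ball $B_r(v)$ is the set of vertices at distance at most $r$ from $v$. We assume that $N$ exceeds a sufficiently large constant.

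The halving procedure works on a graph $H$ with vertex set $U$ and has two integer parameters $\nb$ and $h$. They always satisfy
\begin{equation}\label{eq:range}
|U|\le\nb,\qquad \sqrt N\le\nb\le N,\qquad 3\le h\le(\log\log N)^2 .
\end{equation}
We use a standard concentration bound for limited dependence (see \cite{j04}).

\begin{lemma}\label{lem:conc}
Let $Y_1,\dots,Y_k$, with $k\le\nb$, take values in $[0,\nb^{1/10}]$. Suppose each is a function of a subset of one family of independent random variables, and each subset meets at most $\nb^{1/10}$ of the others. Then $\sum_iY_i\le\sum_i\E Y_i+\nb^{9/10}$ with high probability.
\end{lemma}
\begin{proof}
Greedy coloring splits the $Y_i$ into at most $2\nb^{1/10}$ classes, each mutually independent. By Hoeffding's inequality, the sum of a class exceeds its mean by $\nb^{4/5}/2$ with probability at most $\exp(-\nb^{2/5}/2)$. Take a union bound over the classes.
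\end{proof}

\section{Graph Connectivity}\label{sec:conn}

\subsection{Priority Flooding Operation}

Let $K=\lceil\log\nb\rceil+1$. A \emph{priority function} $g:U\to\{0,\dots,K\}$ has independent values with $\Pr[g(v)\ge k]=2^{-k}$ for $0\le k\le K$.

Let $\tp_{g,0}(v)=v$. For $r\ge1$ let $\tp_{g,r}(v)=\tp_{g,r-1}(u)$, where $u\in B_1(v)$ maximizes $g(\tp_{g,r-1}(u))$ and ties go to the smallest $u$. By induction, $\tp_{g,r}(v)$ is a vertex of maximum priority in $B_r(v)$.

\begin{lemma}\label{lem:priority}
Let $S\subseteq U$ and $y\in S$.
\begin{enumerate}
\item With probability at least $1/(8|S|)$, the vertex $y$ is the unique vertex of maximum priority in $S$.
\item With probability at least $1-e^{-\sqrt{|S|}/2}$, some $z\in S$ has $2^{g(z)}\ge\sqrt{|S|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, choose $k\le K$ with $2|S|\le2^k<4|S|$. Then $g(y)\ge k$ with probability more than $1/(4|S|)$. Independently, all other priorities in $S$ are below $k$ with probability at least $1/2$. For the second part, each vertex independently has $2^{g(z)}\ge\sqrt{|S|}$ with probability at least $1/(2\sqrt{|S|})$.
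\end{proof}

\subsection{Labels and Promotion}

Set
\[
T=701h,\qquad b_0=(4T)^{40},\qquad b_{\ell+1}=b_\ell^{31/30}.
\]

\begin{definition}[Labels]
A \emph{label} is a pair $(a,\ell)$ with \emph{center} $a\in U$ and \emph{level} $\ell\ge0$. Its \emph{budget} is $b_\ell$ and its \emph{weight} is $b_\ell^{3/4}$. Its \emph{promotion} is the label $(a,\ell+1)$.

Let $\lambda$ assign a label to every vertex. The \emph{members} of a label are the vertices that carry it, and a label is \emph{in use} if it has a member. Two distinct labels are \emph{adjacent} if an edge of $H$ joins their members. A label of level $\ell$ in use is
\begin{itemize}
\item \emph{crowded} if it is adjacent to more than $b_\ell^{1/10}$ labels of level $\ell$;
\item \emph{busy} if it is crowded or adjacent to a label of higher level;
\item \emph{quiet} otherwise.
\end{itemize}
A vertex is busy if its label is.
\end{definition}

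The procedure \textsc{Leaders} uses the usual sampling and alteration for dominating sets. In one trial, it marks each label in use independently, with probability $b^{-1/20}$ if its budget is $b$. The set $P$ consists of the marked labels and of the crowded labels that have no marked neighbor of their own level. The procedure makes $\Theta(\log N)$ independent trials and returns the set $P$ whose promotions have the least total weight.

\begin{lemma}\label{lem:leaders}
Every crowded label is in $P$ or is adjacent to a label of its own level in $P$. If the labels in use have total weight $W$, then with high probability the promotions of $P$ have total weight at most $W/T$.
\end{lemma}
\begin{proof}
The first statement holds by construction. In one trial, a label of budget $b$ enters $P$ with probability at most $b^{-1/20}+\exp(-b^{1/20})\le2b^{-1/20}$. Its promotion has weight $b^{31/40}$. So its expected contribution is at most $2b^{3/4}b^{-1/40}\le b^{3/4}/(2T)$. By Markov's inequality, each trial has total weight at most $W/T$ with probability at least $1/2$.
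\end{proof}

\begin{definition}[Seeds]
Let $g_0$ be a priority function. For $z\in U$ let $\sigma(z)=(z,\ell)$, where $\ell\ge0$ is least with $b_\ell\ge2^{g_0(z)}$. Let $\seed(x)=\sigma(\tp_{g_0,4h}(x))$. We call $x$ \emph{well seeded} if the budget of $\seed(x)$ is at least $|B_{2h}(x)|^{1/2}$.
\end{definition}

\subsection{Diameter Halving Operation}

Algorithm~\ref{alg:halve} is the halving procedure. All balls and adjacencies in it refer to $H$; the new edges are collected separately in $F$.

\begin{algorithm}[ht]
\caption{Diameter Halving}\label{alg:halve}
\begin{algorithmic}[1]
\Procedure{Halve}{$H,h,\nb$}
\State Draw independent priority functions $g_0$ and $g_{t,j}$ for $t\in[T]$, $j\in[h]$.
\State For all $v,t,j$, compute $\seed(v)$, $w_{t,0}(v)=v$ and $w_{t,j}(v)=\tp_{g_{t,j},h}(w_{t,j-1}(v))$.\label{ln:pre}
\State $F\gets\emptyset$, and $\lambda(v)\gets\seed(v)$ for all $v$.
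\For{$t=1\to T$}
\State For each $v$, add to $F$ the edge from $v$ to the center of $\lambda(v)$.\label{ln:center}
\State List all walks of at most $6$ steps between adjacent quiet labels.\label{ln:list}
\State For each such walk, add to $F$ the edge between the centers of its ends.\label{ln:quiet}
\State $P\gets\textsc{Leaders}$.
\For{each label $A$ in use, simultaneously}
\State Offer to $A$ the label $A$ itself and all labels adjacent to $A$.
\State Offer to $A$ the promotions of those of these labels that are in $P$.
\State Offer to $A$ the label $\seed(w_{t,j}(v))$ for every member $v$ and $j\in[h]$.\label{ln:jump}
\State Give all members of $A$ the offer of highest level (ties to the smallest center).
\EndFor
\EndFor
\State Call $v$ \emph{restless} if it was busy at the start of more than $100h$ iterations.
\State For each restless $v$, list $B_6(v)$ and add to $F$ the edges from $v$ to $B_6(v)$.\label{ln:restless}
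\State \Return $F$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness]\label{lem:correct}
For every outcome of the random choices:
\begin{enumerate}
\item The center of $\lambda(v)$ is always in the component of $v$, and $H+F$ has the same components as $H$.
\item The level of a vertex never decreases, and it increases in each iteration in which the vertex is busy.
\item $\diam(H+F)\le3\lceil\diam(H)/6\rceil$.
\end{enumerate}
\end{lemma}
\begin{proof}
Seeds and walks stay inside a component, so by induction every offer to a label has its center in the component of that label. This gives the first part. The second part follows from the list of offers and Lemma~\ref{lem:leaders}.

For the third part, take a path from $u$ to $v$ with at most six edges. If it contains a restless vertex, line~\ref{ln:restless} puts $u$ and $v$ within distance $2$. Otherwise there are at most $7\cdot100h<T$ iterations in which one of its vertices is busy. In some iteration all its labels are therefore quiet. Lines~\ref{ln:center} and~\ref{ln:quiet} then join $u$ to $v$ through the centers of their labels, using at most three edges.
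\end{proof}

\begin{lemma}[Total weight]\label{lem:weight}
With high probability, the labels in use have total weight $O(h^{30}\nb)$ in every iteration.
\end{lemma}
\begin{proof}
The weight of $\sigma(z)$ is at most $b_0^{3/4}+2^{31g_0(z)/40}$. The variables $2^{31g_0(z)/40}$ are independent and at most $(4\nb)^{31/40}$. Each has mean at most $\sum_{k\ge0}2^{-9k/40}<7$. By a Chernoff bound, their sum is at most $14\nb$ with high probability. So the labels $\sigma(z)$ have total weight $O(h^{30}\nb)$.

Every other label is created by promotion. By Lemma~\ref{lem:leaders}, one iteration multiplies the total weight of all labels created so far by at most $1+1/T$. Finally, $(1+1/T)^T\le e$.
\end{proof}

\subsection{The Restless Vertices}

In this subsection we assume $\diam(H)\le h^2$. The following notions are used only in the analysis.

\begin{definition}[Growth and stage]
For $v\in U$ and $i\ge0$ let
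\[
M_i(v)=\max_{x\in B_{ih}(v)}|B_{2h}(x)|,\qquad
\Lambda_i(v)=\prod_{j=0}^{i-1}8M_j(v),\qquad
\cost(v)=M_0(v)^2 .
\]
Fix a vertex $x_i(v)$ that attains the maximum $M_i(v)$. Fix also an \emph{$i$-route} $v=y_0,y_1,\dots,y_i=x_i(v)$ in which consecutive vertices are at distance at most $h$.

If the label of $v$ has budget $b$, the \emph{stage} of $v$ is the largest $i\in\{0,\dots,h\}$ with $\Lambda_i(v)\le b^{1/8}$.
\end{definition}

The sequence $M_i(v)$ is nondecreasing, $\Lambda_0(v)=1$, and $x_0(v)=v$. Every $i$-route of $v$ has $y_j\in B_{jh}(v)$. Also $|B_{(j+1)h}(v)|\le|B_{jh}(v)|\,M_j(v)$. Hence
\begin{equation}\label{eq:growth}
|B_{2h}(y_j)|\le M_j(v)\quad(0\le j\le i),\qquad |B_{ih}(v)|\le\Lambda_i(v).
\end{equation}

\begin{definition}[Regular and stalling vertices]
A vertex $v$ is \emph{regular} if $x_0(v),\dots,x_{h-1}(v)$ are all well seeded. Suppose a regular vertex $v$ starts an iteration in stage $i$. It \emph{stalls} in that iteration if $i=h$, or if $1\le i<h$ and its budget at the end of the iteration is less than $M_i(v)^{1/2}$.
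\end{definition}

We first show that every restless vertex is irregular or stalls. We then bound the cost of both kinds.

\begin{lemma}\label{lem:few}
A regular vertex that never stalls is not restless.
\end{lemma}
\begin{proof}
Such a vertex $v$ starts every iteration in one of the stages $0,\dots,h-1$, and its stage never decreases. Consider the first iteration that it starts in stage $i$, and let $b$ be its budget afterwards. Then $\Lambda_i(v)\le b^{1/8}$ and $M_i(v)\le b^2$. The second inequality holds for $i\ge1$ because $v$ does not stall, and for $i=0$ because $v$ is well seeded. Thus
\[
\Lambda_{i+1}(v)=8M_i(v)\Lambda_i(v)\le b^3 .
\]
Since $(31/30)^{99}>24$, after $99$ further busy iterations the budget is at least $b^{24}$, and the stage exceeds $i$. So at most $100$ busy iterations start in each stage, and there are at most $100h$ in all.
\end{proof}

\begin{lemma}\label{lem:irregular}
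With high probability, the irregular vertices have total cost $O(h\nb)$.
\end{lemma}
\begin{proof}
Let $\theta=\log^4N$. Call $x$ \emph{tame} if $|B_{2h}(y)|\le\theta$ for all $y\in B_{2h}(x)$.

Suppose $x$ is not tame, and let $y\in B_{2h}(x)$ maximize $|B_{2h}(y)|$. The ball $B_{2h}(y)$ lies in $B_{4h}(x)$ and has size at least $\max(\theta,|B_{2h}(x)|)$. By Lemma~\ref{lem:priority}, $x$ is well seeded with probability at least $1-e^{-\sqrt\theta/2}$. So with high probability all vertices that are not tame are well seeded.

For tame $x$, let $I_x$ indicate that no $z\in B_{2h}(x)$ has $2^{g_0(z)}\ge|B_{2h}(x)|^{1/2}$, and put
\[
Y_x=I_x\sum_{(v,i):\ i<h,\ x_i(v)=x}\cost(v).
\]
It remains to bound $\sum_xY_x$. By Lemma~\ref{lem:priority} and $M_i(v)\ge M_0(v)$,
\[
\sum_x\E Y_x\le h\sum_vM_0(v)^2e^{-\sqrt{M_0(v)}/2}=O(h\nb).
\]
If $x_i(v)=x$ is tame, then $M_j(v)\le\theta$ for all $j\le i$. Reading the $i$-route backwards from $x$ and using \eqref{eq:growth}, there are at most $\theta^i$ such vertices $v$, each of cost at most $\theta^2$. So $Y_x\le h\theta^{h+1}$, which is at most $\nb^{1/10}$ by \eqref{eq:range}. Moreover, $Y_x$ depends only on the priorities in $B_{2h}(x)$, and this ball meets at most $\theta^2$ balls $B_{2h}(x')$. Lemma~\ref{lem:conc} finishes the proof.
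\end{proof}

\begin{lemma}\label{lem:stall}
Fix an iteration $t$. Condition on $g_0$ and on the random choices used in earlier iterations, and let $W$ be the total weight of the labels in use. With high probability, the vertices that stall in iteration $t$ have total cost $O(h(W+\nb))$.
\end{lemma}
\begin{proof}
The conditioning fixes the labels, the stages and the regular vertices. The functions $g_{t,1},\dots,g_{t,h}$ are independent of it.

Fix a budget $b=b_\ell$ and a stage $i\ge1$. Let $X$ be the set of regular vertices with this budget and stage. Every $v\in X$ has $\Lambda_i(v)\le b^{1/8}$, and so $\cost(v)\le b^{1/4}$.

Suppose $i=h$. The component of $v\in X$ is $B_{h^2}(v)$, which has at most $b^{1/8}$ vertices by \eqref{eq:growth}. All members of a label lie in one component. So the members of one label in $X$ have total cost at most $b^{3/8}$, which is less than its weight. Over all levels, stage $h$ contributes at most $W$.

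Now let $1\le i<h$, and write $y_0(v),\dots,y_i(v)$ for the $i$-route of $v$. Call $v\in X$ \emph{lucky} if, for every $j\in[i]$, the vertex $y_j(v)$ is the unique maximum of $g_{t,j}$ on $B_h(y_{j-1}(v))$. By Lemma~\ref{lem:priority} and \eqref{eq:growth},
\begin{equation}\label{eq:lucky}
\Pr[v\text{ is lucky}]\ge1/\Lambda_i(v)\ge b^{-1/8}.
\end{equation}
If $v$ is lucky, then $w_{t,i}(v)=x_i(v)$. This vertex is well seeded, so line~\ref{ln:jump} offers the label of $v$ a budget of at least $M_i(v)^{1/2}$.

Say that $v,v'\in X$ \emph{interfere} if $B_h(y_{j-1}(v))$ meets $B_h(y_{j-1}(v'))$ for some $j\in[i]$. The luck of vertices that do not interfere depends on disjoint sets of variables.

\begin{claim}\label{cl:interfere}
Each $v\in X$ interferes with at most $b^{1/4}$ vertices of $X$, itself included.
\end{claim}
\begin{proof}
Fix $0\le j<i$ and a vertex $y$. Start at $y$ and move $j$ times to a uniformly random vertex within distance $h$ of the current one. If $v'\in X$ has $y_j(v')=y$, this process retraces the route of $v'$ and ends at $v'$ with probability
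\[
\prod_{k=1}^{j}\frac1{|B_h(y_k(v'))|}\ge\frac1{\Lambda_i(v')}\ge b^{-1/8}.
\]
These events are disjoint for different $v'$. So at most $b^{1/8}$ vertices $v'\in X$ have $y_j(v')=y$.

If $v'$ interferes with $v$, then $y_j(v')\in B_{2h}(y_j(v))$ for some $0\le j<i$. This leaves at most $\sum_{j<i}M_j(v)\le\Lambda_i(v)\le b^{1/8}$ choices for the pair $(j,y_j(v'))$.
\end{proof}

For each label of budget $b$, sort its members in $X$ by nonincreasing $M_i$. Cut the list into consecutive \emph{blocks} of $q=\lceil b^{1/2}\rceil$ vertices, where the last block may be shorter. A block has total cost at most $qb^{1/4}\le2b^{3/4}$. Call a block \emph{dead} if it has $q$ vertices and none is lucky.

All members of a label receive the same offer. So, by the order of the list, if a block has a lucky vertex then no vertex of the next block stalls. Every stalling vertex therefore lies in a first block or directly follows a dead block. Over all levels and stages, the first blocks have total cost at most $2hW$. We charge $2b^{3/4}$ to each dead block to pay for its successor.

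By Claim~\ref{cl:interfere}, a greedy choice finds at least $q/b^{1/4}\ge b^{1/4}$ pairwise non-interfering vertices in any block of size $q$. By \eqref{eq:lucky}, the block is dead with probability at most
\[
(1-b^{-1/8})^{b^{1/4}}\le e^{-b^{1/8}}.
\]
Hence with high probability no block with $b>\log^{16}N$ is dead.

Fix $b\le\log^{16}N$ and $i$. There are at most $\nb/b^{1/2}$ blocks of size $q$. By Claim~\ref{cl:interfere}, each shares variables with at most $2b^{3/4}\le\nb^{1/10}$ others. By Lemma~\ref{lem:conc}, with high probability their total charge is at most
\[
2\nb\,b^{1/4}e^{-b^{1/8}}+\nb^{9/10}.
\]
There are at most $\log N$ such levels, and $\sum_\ell b_\ell^{1/4}\exp(-b_\ell^{1/8})=O(1)$. So the charges sum to $O(\nb)$ for each stage, and to $O(h\nb)$ in all.
\end{proof}

\begin{theorem}[Size of a halving step]\label{thm:size}
Assume \eqref{eq:range} and $\diam(H)\le h^2$. With high probability, lines~\ref{ln:list} and~\ref{ln:restless} of Algorithm~\ref{alg:halve} generate $O(h^{32}\nb)$ tuples in total, and $|F|=O(h^{32}\nb)$.
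\end{theorem}
\begin{proof}
Adjacent quiet labels have the same level. So at most $7b^{6/10}\le b^{3/4}$ of the walks in line~\ref{ln:list} start at a given label of budget $b$. By Lemma~\ref{lem:weight}, there are $O(Th^{30}\nb)$ such walks over all iterations.

Line~\ref{ln:restless} makes six steps of breadth-first search from each restless $v$. Each step generates at most $|B_6(v)|^2\le\cost(v)$ tuples, because $2h\ge6$. By Lemmas~\ref{lem:weight}, \ref{lem:few}, \ref{lem:irregular} and~\ref{lem:stall}, the restless vertices have total cost $O(T\cdot h\cdot h^{30}\nb)$. Line~\ref{ln:center} adds at most $T\nb$ further edges.
\end{proof}

From now on, \textsc{Halve} returns FAIL as soon as it would exceed the bound of Theorem~\ref{thm:size}. This may happen when its diameter guess is too small.

\subsection{Connectivity Algorithm}

We first reduce the number of vertices by random leader contraction, as in \cite{ksv10,asswz18}. In one trial, each vertex becomes a leader with probability $1/2$, and each non-leader with a leader neighbor is merged into one such neighbor. A \emph{shrink step} carries out the best of $\Theta(\log N)$ trials and sets aside the isolated vertices, which are finished components.

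A non-isolated vertex is merged with probability at least $1/4$. By Markov's inequality, a trial leaves at most $7/8$ of these vertices with probability at least $1/7$. So a shrink step does this with high probability. Contraction does not increase the diameter.

\begin{algorithm}[ht]
\caption{Graph Connectivity with Diameter Guess $h^2$}\label{alg:conn}
\begin{algorithmic}[1]
\Procedure{Connectivity}{$G,h$}
\State $\nb\gets\lceil N/h^{32}\rceil$. Apply shrink steps until the remaining graph $H$ has at most $\nb$ vertices.
\State $d\gets h^2$.
\While{$d\ge10$}
\State $H\gets H+\textsc{Halve}(H,\lceil\sqrt d\,\rceil,\nb)$. If this fails, \Return FAIL.
\State $d\gets3\lceil d/6\rceil$.
\EndWhile
\State Color each vertex of $H$ with the smallest vertex within distance $9$.
\State If the ends of some edge of $H$ have different colors, \Return FAIL.\label{ln:check}
\State Give each vertex that was set aside its own color.
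\State \Return for each vertex of $G$ the color of the vertex into which it was merged.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:batch}
Let $4\le h\le(\log\log N)^2$. If Algorithm~\ref{alg:conn} does not fail, its output is correct. If $h^2\ge D$, then with high probability it does not fail. The parameters $h_1,h_2,\dots$ of its calls to \textsc{Halve} satisfy $\sum_jh_j=O(h)$ and $\sum_jh_j^{32}\nb=O(N)$.
\end{theorem}
\begin{proof}
The color of a vertex of $H$ belongs to its component, and line~\ref{ln:check} checks that colors are constant on components. This gives correctness.

For $d\ge10$ we have $3\lceil d/6\rceil\le(d+5)/2\le3d/4$, so both sums are dominated by geometric series. Every call satisfies \eqref{eq:range}. If $h^2\ge D$, then $\diam(H)\le d$ throughout by Lemma~\ref{lem:correct}. By Theorem~\ref{thm:size}, all calls then succeed with high probability. The final diameter is at most $9$, so the check passes.
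\end{proof}

\section{Spanning Forest}\label{sec:forest}

\subsection{Witness Walks}

Consider a successful run of Algorithm~\ref{alg:conn}. Let $E_0$ be the edge set of $H$ just after the shrink steps.

\begin{lemma}\label{lem:witness}
The run can record sets of edges $E_1,\dots,E_k$ on $U$, with $k=O(h)$ and total size $O(N)$, that include every edge added to $H$. Each edge of $E_j$ is stored with a \emph{witness}: a walk between its ends with at most $18$ edges of $E_0,\dots,E_{j-1}$.
\end{lemma}
\begin{proof}
We start a new set for each parallel step and record the following pairs, omitting loops.
\begin{itemize}
\item The pair $\{v,\tp_{g,r}(v)\}$ has the witness $v,u,\tp_{g,r-1}(u)$, where $u$ is the maximizer in the definition of $\tp$. This covers the centers of the seeds.
\item The pair $\{v,w_{t,j}(v)\}$ has the witness $v,w_{t,j-1}(v),w_{t,j}(v)$.
\item Suppose the center of $\lambda(v)$ changes from $a$ to $a'$. The pair $\{v,a'\}$ has the witness $v,a,u,u',a'$. Here $u$ is the member through which the offer came, and $u'$ is a neighbor of $u$ or a vertex $w_{t,j}(u)$.
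\item The centers of adjacent labels are joined by three recorded edges. So an edge from line~\ref{ln:quiet} has a witness with at most $18$ edges.
\item An edge from line~\ref{ln:restless} has a witness with at most $6$ edges.
\end{itemize}
A call with parameter $h_j$ records $O(h_j)$ sets of total size $O(h_j^{32}\nb)$. Now apply Theorem~\ref{thm:batch}.
\end{proof}

\subsection{Spanning Forest Expansion}

\begin{lemma}\label{lem:peel}
A rooted spanning forest of $(U,E_0)$ of depth at most $9\cdot18^k$ can be computed by nine steps of breadth-first search followed by $k$ expansion steps. Each expansion step makes $O(|U|)$ proposals and takes a minimum at each vertex.
\end{lemma}
\begin{proof}
Give the edges of $E_j$ length $18^j$, so that no witness is longer than its edge. Since the run succeeded, breadth-first search from the smallest vertex of each component gives a forest of depth at most $9$ in the final graph. Let $\phi(v)$ be $18^k$ times the depth of $v$. The roots keep $\phi=0$ throughout. For $j=k,\dots,0$ we maintain this invariant:
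\begin{quote}
Every non-root $v$ has a parent edge $e=\{u,v\}$ in $E_0\cup\dots\cup E_j$ with $\phi(u)+\mathrm{length}(e)\le\phi(v)$.
\end{quote}

To pass from $j$ to $j-1$, consider each $v$ whose parent edge $\{u,v\}$ lies in $E_j$, and let $u=z_0,\dots,z_r=v$ be its witness. For each $i\in[r]$, propose to $z_i$ the parent edge $\{z_{i-1},z_i\}$ and the value $\phi(u)+\mathrm{length}(z_0,\dots,z_i)$. Every other non-root proposes its current edge and value to itself. Each non-root accepts a proposal of least value.

No value increases. If $z_i$ accepts the proposal above, then the new value of $z_{i-1}$ is at most $\phi(u)+\mathrm{length}(z_0,\dots,z_{i-1})$, because $z_{i-1}$ is $u$, or is a root, or received that value as a proposal. So the invariant is preserved.

At $j=0$, all parent edges are in $E_0$, and $\phi$ drops by at least $1$ from a vertex to its parent. Following parents therefore leads to the root of the component within $9\cdot18^k$ steps.
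\end{proof}

\section{Implementations in MPC Model}\label{sec:mpc}

\subsection{Basic MPC Algorithms}

The following operations on $O(N)$ tuples of $O(1)$ words take $O(1)$ rounds in the $(0,\delta)$-$\MPC$ model \cite{gsz11,asswz18}: sorting, prefix sums, removing duplicates, combining the values of each key under an associative operation, answering a batch of table lookups, and making prescribed numbers of copies of sets. In particular, we can compute the size of a join before performing it, and perform it if that size is $O(N)$.

We also use three published results. Each holds for every constant $\delta\in(0,1)$ with linear total space.
\begin{itemize}
\item[(R1)] Connected components can be found deterministically in $O(\log D+\log\log_{m/n}n)$ rounds, without knowing $D$ \cite{cc22}.
\item[(R2)] A rooted spanning forest can be found in $O(\log D\cdot\log\log n)$ rounds with probability at least $0.98$. Otherwise the algorithm returns FAIL \cite{asswz18}.
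\item[(R3)] A forest whose trees have diameter at most $D'$ can be rooted deterministically in $O(\log D')$ rounds \cite{blmou23}.
\end{itemize}

\subsection{Priority Flooding and Parallel Trials}

\begin{lemma}\label{lem:flood}
Assume \eqref{eq:range} and $|E(H)|+h^{32}\nb=O(N)$. Line~\ref{ln:pre} of Algorithm~\ref{alg:halve} can be implemented in $O(h)$ rounds and $O(N)$ total space.
\end{lemma}
\begin{proof}
There are $J=Th+1$ priority functions. We compute $\tp_{g,r}$ from $\tp_{g,r-1}$ for all of them at once in $O(1)$ rounds.

The vector of the $J$ values $g(\tp_{g,r-1}(u))$ has $O(h^2\log K)=O((\log\log N)^5)$ bits, so it fits in one word. For each $v$ and each $u\in B_1(v)$, form a tuple containing $v$, $u$ and the vector of $u$. Add $J$ dummy tuples for each $v$, and sort by $v$. A machine now holds tuples of $O(s/J+1)$ vertices $v$. So it has room to write down its best candidate $u$ for each such $v$ and each $g$. Combining these candidates by the key $(v,g)$ gives the maximizer $u$, and one lookup gives $\tp_{g,r-1}(u)$.

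After $4h$ such steps, all seeds and all maps $\tp_{g_{t,j},h}$ are known. The walks then take $h$ batches of at most $T\nb$ lookups. Everything recorded takes $O(h^3\nb)$ words.
\end{proof}

\begin{lemma}\label{lem:trials}
\textsc{Leaders} and a shrink step can each be implemented in $O(1)$ rounds and $O(N)$ total space.
\end{lemma}
\begin{proof}
Each label or vertex stores its $\Theta(\log N)$ coins in $O(1)$ words. A bitwise OR over its relevant neighbors tells it its outcome in every trial. Each machine counts these outcomes by trial and, for \textsc{Leaders}, by level. This needs only polylogarithmically many counters per machine. We sum the counters, broadcast the best trial, and carry it out.
\end{proof}

\subsection{Graph Connectivity and Spanning Forest}\label{sec:final}

\begin{lemma}\label{lem:attempt}
For $4\le h\le(\log\log N)^2$, Algorithm~\ref{alg:conn} can be implemented in the $(0,\delta)$-$\MPC$ model. With high probability it takes $O(h)$ rounds, whether or not $h^2\ge D$.
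\end{lemma}
\begin{proof}
With high probability there are $O(\log h)$ shrink steps. Consider a call to \textsc{Halve} with parameter $h_j$. Its initialization takes $O(h_j)$ rounds by Lemma~\ref{lem:flood}.

In each iteration, we replace the ends of every edge by their labels and remove duplicates. Classifying the labels and choosing the best offers are then combinations by key. Lines~\ref{ln:list} and~\ref{ln:restless} consist of six joins each. We compute the size of each join first, so the call fails before it can exceed its space bound. With Lemma~\ref{lem:trials}, an iteration takes $O(1)$ rounds.

The call therefore takes $O(h_j)$ rounds and leaves $O(h_j^{32}\nb)$ new tuples. By Theorem~\ref{thm:batch}, these sum to $O(h)$ rounds and $O(N)$ tuples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:conn} for $h=4,8,16,\dots$ while $h\le(\log\log N)^2$. Run (R1) at the same time on separate machines, and stop when either produces an output. That output is correct, and the time never exceeds that of (R1) by more than a constant factor.

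Let $h^*$ be the least power of two with $h^*\ge\max(4,\sqrt D)$. Suppose $h^*\le(\log\log N)^2$. By Theorem~\ref{thm:batch} and Lemma~\ref{lem:attempt}, with high probability we finish within $O(4+8+\dots+h^*)=O(\sqrt D)$ rounds. Otherwise $\log\log N=O(D^{1/4})$, and (R1) itself takes $O(\sqrt D)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Try the same values of $h$, recording witnesses as in Lemma~\ref{lem:witness}. During the shrink steps, let each edge remember an edge of $G$ from which it came, and keep the edge of $G$ used for each merge.

After the first successful run, apply Lemma~\ref{lem:peel}. Its values are $2^{O(h)}$ and fit in a word, so it takes $O(h)$ rounds. Replace the edges of the resulting forest by the edges of $G$ that they remember, and add the merge edges. This gives a spanning forest of $G$.

A shrink step joins trees of diameter at most $d'$ in stars, giving diameter at most $3d'+2$. So with high probability each contracted vertex stands for a tree of diameter $h^{O(1)}$. The spanning forest then has diameter $2^{O(h)}$, and (R3) roots it in $O(h)$ rounds.

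If $h^*\le(\log\log N)^2$, all of this takes $O(\sqrt D)$ rounds with high probability. If no value of $h$ succeeds, we repeat (R2) until it does not fail. When $h^*>(\log\log N)^2$, the runs of Algorithm~\ref{alg:conn} and each run of (R2) take $O(\sqrt D)$ rounds. Two runs of (R2) both fail with probability at most $0.02^2$.
\end{proof}

\section{Discussion on the Conjectured Optimal Bound}\label{sec:discussion}

The statement one would most like is that $O(\log D)$ rounds suffice with linear total space. We have neither proved nor disproved it.

Our bound balances $h$ rounds of flooding against $D/h$ stages. It is tempting to recurse, using a shortened run of Algorithm~\ref{alg:halve} in place of the flood to compute seeds for a larger radius. Our analysis does not support this. Lemma~\ref{lem:stall} gives progress for all but a few members of each label. Seeds, however, are needed at the particular vertices $x_i(v)$, and one of these may serve very many vertices $v$ while being an exception in its own label. We recognize the exceptions only because the diameter limits how often all other vertices can be busy, and a shortened run loses this test.

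The randomness of the walks is also essential to our proof. We do not know whether $o(D)$ rounds, independent of $n$, are possible deterministically in linear space.

\end{document}
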